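# The split-step method needs no filter: sharp convergence orders for the nonlinear Schrödinger equation with rough data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the sharp worst-case $L^2$ convergence order of the classical, unfiltered Lie and Strang splittings for the cubic Schrödinger equation on $\mathbb R^d$, $d\le3$, with $H^s$ data. Up to the classical order of the scheme, it is $\min\{\frac{s+1}2,\frac{s}{(d-2s)_+}\}$. This exceeds the order $s/2$, which has been regarded as a barrier for classical schemes. We also prove convergence for all powers up to the energy-critical one, down to scaling-critical regularity, and uniformly in time under global space-time bounds.

## 1. Introduction

Consider
$$i\partial_tu+\Delta u=\mu F(u),\qquad F(u)=|u|^pu,\qquad u(0)=u_0,\tag{1}$$
on $\mathbb R^d$, with $\mu=\pm1$. Put $S(t)=e^{it\Delta}$ and $\Phi_tf=e^{-i\mu t|f|^p}f$. For $\theta\in[0,1]$, the split-step method is
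$$u_{n+1}=S((1-\theta)\tau)\,\Phi_\tau\,S(\theta\tau)\,u_n .\tag{2}$$
It is the Lie splitting for $\theta=0,1$ and the Strang splitting for $\theta=\frac12$. Its classical order is $r=2$ if $\theta=\frac12$ and $r=1$ otherwise. We write $t_n=n\tau$ and
$$\mathrm{Err}(\tau)=\sup_{0\le t_n\le T}\|u_n-u(t_n)\|_2 .$$

### Previous results

For the cubic equation, Lubich [12] proved that Strang splitting has order two for $H^4$ data. Eilinghoff, Schnaubelt and Schratz [8] obtained order one for Lie splitting with $H^2$ data, and order $s/2$ for Strang splitting with $H^s$ data, $2<s<4$.

The sampled group $S(t_n)$ does not satisfy Strichartz estimates. Work on rough data has therefore modified (2), following Ignat [10], by a filter that removes frequencies above $\tau^{-1/2}$. For the filtered scheme the following is known.

- Choi and Koh [4] proved order $\frac12$ for $H^1$ data and energy-subcritical powers.
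- Choi, Kim and Koh [3] proved convergence for $L^2$ data and $p<4/d$. They note that convergence of the unfiltered scheme for rough data is open.
- Carles and Su [2] proved order $\frac12$ uniformly in time when $u_0\in H^1$ and $xu_0\in L^2$. They leave open whether the weight can be dropped.

For the cubic equation with $H^1(\mathbb R^d)$ data, the best orders we know of for any scheme are $\frac56$, $\frac34$ and $\frac23$ for $d=1,2,3$, the last with a logarithmic loss. They are due to Ostermann, Rousset and Schratz [14], who designed a filtered Fourier integrator and describe order $\frac12$ as a barrier that classical schemes cannot pass.

In one dimension, specially designed schemes achieve more. On the circle they reach order one for $H^1$ data [11, 16] and order three for $H^2$ data [13]. The preprint [19] gives a new one-dimensional scheme of order almost $3s/2$ for $s\le\frac12$ and almost $(s+1)/2$ for $\frac12<s\le1$. These results do not concern (2).

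### New results

Throughout,
$$p_*=\max\{p,\tfrac4d\},\qquad s_*=\tfrac d2-\tfrac2{p_*},\qquad q=\tfrac{2(d+2)}d,\qquad m=\tfrac{d+2}2 .$$
Let $\kappa=1$ if $p<4/d$ and $\kappa=0$ otherwise, so that $|z|^p\le\kappa+|z|^{p_*}$.

**Theorem 1.** Let $p=2$, $d\in\{1,2,3\}$ and $s>s_*=\max\{0,\frac d2-1\}$. Set
$$\gamma=\min\Big\{\frac{s+1}2,\ \frac s{(d-2s)_+}\Big\},\qquad 
\varepsilon=\begin{cases}\tau\log(1/\tau),&(d,s)=(3,1),\\ \tau^\gamma,&\text{otherwise.}\end{cases}$$

(a) Let $u\in C([0,T];H^s)$ solve (1), with $\|u_0\|_{H^s}+\|u\|_{L^2([0,T];L^\infty)}\le\Lambda$. Then
$$\mathrm{Err}(\tau)\le C(\varepsilon+\tau^r)\qquad(0<\tau\le\tau_0).$$
The constants $C,\tau_0$ depend only on $d,s,\Lambda$ and, if $d\le2$, on $T$. For $d=3$ one may take $T=\infty$.

(b) For every $\delta>0$ there is $c>0$ with the following property. For each small $\tau$ there are a Schwartz datum with $\|u_0\|_{H^s}\le\delta$ and a time $t_n=O(\sqrt\tau)$ such that $\|u_n-u(t_n)\|_2\ge c\,\varepsilon$.

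The hypothesis of (a) holds on every compact subinterval of the lifespan. For $d=3$, $\mu=1$ and $s\ge1$ it holds with $T=\infty$, by scattering [9] and the endpoint Strichartz estimate. The theorem has the following consequences.

- **Lie splitting has order one for $H^1$ data**, up to a logarithm in $d=3$ that cannot be removed. This improves the orders of [14] in all three dimensions.
- **Strang splitting has order two for $H^3$ data**, and $H^3$ is optimal among Sobolev spaces.
- Since $\gamma>s/2$, the filter lowers the order for rough data: the discarded frequencies alone can cost $\tau^{s/2}$.

For $d=1$ and $\frac16\le s\le1$, the order $\gamma$ is also at least that of the scheme in [19].

**Theorem 2.** Let $d\ge1$ and $p>0$, with $p\le\frac4{d-2}$ if $d\ge3$. Let
$$u\in C_tL^2\cap L_t^\infty H^{s_*}\cap L^q_{t,x}\cap L^{p_*m}_{t,x}$$
solve (1) on $[0,T]$, where $T=\infty$ is allowed if $p\ge4/d$. Put $\omega(h)=\sup_{|y|\le h}\|u_0(\cdot+y)-u_0\|_2$. Then there are $C,\tau_0>0$, depending on $u$, such that
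$$\mathrm{Err}(\tau)\le C\big(\omega(\sqrt\tau)+\tau\big)\qquad(0<\tau\le\tau_0).$$
In particular (2) converges, and it has order at least $s/2$ if $u_0\in H^s$, $s_*\le s\le1$.

The class in Theorem 2 is the usual Strichartz class for $H^{s_*}$ data. For $\mu=1$ the hypothesis holds with $T=\infty$ in these cases:

- all $L^2$ data, if $p=4/d$ [7];
- all $H^1$ data, if $p>4/d$ is energy-subcritical [9];
- all $H^1$ data, if $p=4/(d-2)$ [5].

So Theorem 2 settles the question in [3], removes both the filter and the weight from the error bound of [2], and covers both critical powers. Our results concern the time discretization on $\mathbb R^d$. We claim nothing for the torus.

### Method

We start from the analysis of semilinear wave equations by Ruff and Schnaubelt [17]. They prove discrete Strichartz estimates by a $TT^*$ argument, and observe that only the diagonal term $n=k$ differs from the continuous case. They control that term by a filter. We keep it instead, at the price of an extra $\ell^2L^2$ component in the solution space. This is affordable because the discrete Duhamel sum has no diagonal term, and because the nonlinear step saturates: $|\Phi_\tau z-z|\le2|z|$. The gain over $s/2$ comes from a sampled version of the bilinear estimates of Bourgain [1] and Ozawa–Tsutsumi [15].

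### Notation

For finite sequences of functions, $\|f\|_{\ell^aL^b}=(\tau\sum_n\|f_n\|_b^a)^{1/a}$ and $\ell^a=\ell^aL^a$. Indices run up to $n_*=\lfloor T/\tau\rfloor$, which is an arbitrary integer if $T=\infty$. The step $\tau$ is small.

For $N=1,2,4,\dots$, the $P_N$ are smooth Littlewood–Paley projections to $|\xi|\le2$ if $N=1$, and to $N/2\le|\xi|\le2N$ otherwise. We use the standard Strichartz, Bernstein and Gagliardo–Nirenberg inequalities (see [6]) and the product estimate
$$\|fg\|_{H^s}\lesssim\|f\|_\infty\|g\|_{H^s}+\|f\|_{H^s}\|g\|_\infty\qquad(s\ge0).\tag{3}$$

Put $G(z)=(\Phi_\tau z-z)/\tau$ and $z_n=S(\theta\tau)u_n$. Then (2) becomes
$$z_{n+1}=S(\tau)\big(z_n+\tau G(z_n)\big).$$
We have $|G(z)+i\mu F(z)|\le\tau|z|^{2p+1}$ and
$$|G(z+w)-G(z)|\lesssim\big(|z|^p+\min\{|w|^p,\tau^{-1}\}\big)|w|.\tag{4}$$
For $|w|\le|z|$, (4) follows from $|G'(z)|\lesssim|z|^p$. For $|w|>|z|$ it follows from $|G(z)|\le\min\{|z|^p,2/\tau\}|z|$.

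## 2. Strichartz estimates without a filter

Define
$$\|w\|_X=\inf_{w=a+b}\big(\|a\|_{\ell^q}+\tau^{-1/2}\|b\|_{\ell^2}\big),\qquad 
\|H\|_Y=\max\{\|H\|_{\ell^{q'}},\ \tau^{1/2}\|H\|_{\ell^2}\}.$$
These norms are dual to each other. Let $(\mathcal IH)_n=\tau\sum_{0\le k<n}S(t_n-t_k)H_k$.

**Lemma 3.** With constants depending only on $d$,
$$\|\mathcal IH\|_{\ell^q}\lesssim\|H\|_{\ell^{q'}},\qquad \|\mathcal IH\|_{\ell^\infty L^2}\lesssim\|H\|_Y,$$
$$\|S(t_n)f\|_X\lesssim\|f\|_2,\qquad \|\mathcal IH\|_{X\cap\ell^\infty L^2}\lesssim\|H\|_{\ell^1L^2}.$$

*Proof.* The dispersive estimate gives $\|S(t)\|_{L^{q'}\to L^q}\lesssim|t|^{-2/q}$. By the discrete Hardy–Littlewood–Sobolev inequality [18], convolution with $|k|^{-2/q}\mathbf 1_{k\ne0}$ maps $\ell^{q'}(\mathbb Z)$ to $\ell^q(\mathbb Z)$. The powers of $\tau$ cancel, which proves the first estimate. Next,
$$\Big\|\tau\sum_kS(-t_k)H_k\Big\|_2^2=\tau\|H\|_{\ell^2}^2+2\operatorname{Re}\,\tau\sum_n\langle(\mathcal IH)_n,H_n\rangle\lesssim\|H\|_Y^2 .$$
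Truncating $H$ gives the second estimate, and duality gives the third. The fourth follows from the third and Minkowski's inequality. ∎

## 3. Stability

Call a nonnegative sequence of functions $W$ *$A$-controlled* if $W\le W^1+W^2$ with $W^j\ge0$ and
$$\|W^1\|_{\ell^1L^\infty}+\|W^2\|_{\ell^m}+\tau\|W^2\|_{\ell^\infty}\le A .$$

**Lemma 4.** Let $w_{n+1}=S(\tau)(w_n+\tau H_n+\tau R_n)$ for $0\le n<n_1$, where $w_n\in L^2$ and $|H_n|\le W_n|w_n|$. If $(W_n)_{n<n_1}$ is $A$-controlled, then on $\{0,\dots,n_1\}$,
$$\|w\|_{X\cap\ell^\infty L^2}\le C(A,d)\big(\|w_0\|_2+\|R\|_{Y+\ell^1L^2}\big).$$

*Proof.* Split $H=H^1+H^2$ with $|H^j|\le W^j|w|$. We have
$$\tfrac1{q'}=\tfrac1q+\tfrac1m=\tfrac12+\tfrac1{2m},\qquad \tfrac12=\tfrac1q+\tfrac1{2m},\qquad \tau\|W^2\|_{\ell^{2m}}^2\le A\|W^2\|_{\ell^m}.$$
Hölder's inequality, applied to both parts of $w=a+b$, gives on any set of indices
$$\|H^2\|_{\ell^{q'}}\lesssim_A\|W^2\|_{\ell^m}^{1/2}\|w\|_X,\qquad \|H^2\|_Y\lesssim_A\|w\|_X .$$

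Given $\delta>0$, divide $\{0,\dots,n_1-1\}$ into $O_{A,\delta}(1)$ consecutive blocks $\{j,\dots,k\}$. We arrange that each block is a singleton or satisfies $\|W^1\|_{\ell^1L^\infty}+\|W^2\|_{\ell^m}\le\delta$. Let $x$ and $e$ be the $X$ and $\ell^\infty L^2$ norms of $w$ on $\{j,\dots,k+1\}$, and let $\rho=\|w_j\|_2+\|R\|_{Y+\ell^1L^2}$.

On a singleton, $\tau W\le A$ gives $x+e\lesssim_A\rho$ directly. On the other blocks, Lemma 3 gives
$$x\lesssim_A\rho+\delta e+\delta^{1/2}x,\qquad e\lesssim_A\rho+\delta e+x .$$
Both $x$ and $e$ are finite. For small $\delta=\delta(A,d)$, the first inequality yields $x\lesssim_A\rho+\delta e$, and the second then yields $x+e\lesssim_A\rho$. Iterate over the blocks. ∎

**Proposition 5.** Suppose $V_n\in L^2$ satisfy
$$V_{n+1}=S(\tau)\big(V_n+\tau G(V_n)+\tau R_n\big)\qquad(0\le n<n_*),$$
and $(|V_n|^p)_{n<n_*}$ is $A$-controlled. Put $\rho=\|z_0-V_0\|_2+\|R\|_{Y+\ell^1L^2}$. There are $c,C>0$, depending only on $A,d,p$ and (if $\kappa=1$) on $T$, such that
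$$\rho\le c\,\tau^{s_*/2}\quad\Longrightarrow\quad\max_{n\le n_*}\|z_n-V_n\|_2\le C\rho .$$

*Proof.* Let $w=z-V$ and $\lambda=\tau^{-1/p_*}$. Since $p_*m\ge q$,
$$\min\{|a+b|,\lambda\}^{p_*m}\lesssim\lambda^{p_*m-q}|a|^q+\lambda^{p_*m-2}|b|^2=\tau^{-qs_*/2}|a|^q+\tau^{-s_*-1}|b|^2 .\tag{5}$$
Suppose $\|w\|_X\le\tau^{s_*/2}$ on $\{0,\dots,n\}$. This holds for $n=0$ if $c\le1$. By (5),
$$\min\{|w|^p,\tau^{-1}\}\le\kappa+\min\{|w|,\lambda\}^{p_*}$$
is $O(1)$-controlled on $\{0,\dots,n\}$. By (4) and Lemma 4, $\|w\|_{X\cap\ell^\infty L^2}\le C\rho$ on $\{0,\dots,n+1\}$, with $C$ independent of $n$. Choosing $c\le1/C$ closes the induction. ∎

## 4. Quadrature errors for free waves

Let $\sigma_k=(k+\theta)\tau$ for $k\in\mathbb Z$. For a bounded interval $I$ put
$$Q_Ig=\tau\sum_{\sigma_k\in I}g(\sigma_k)-\int_Ig\,dt .$$
Then $|Q_Ig|\le\tau\operatorname{TV}(\mathbf 1_Ig)$, where TV denotes total variation.

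**Lemma 6.** Let $f=S(t)\varphi$ and $h=S(t)\psi$, where $\hat\varphi$ or $\hat\psi$ is supported in $|\xi|\le2M$. Let $\Pi_N$ be the Fourier projection to $|\xi|\ge N/16$, and put
$$\beta(M,N)=M^{\frac{d-1}2}N^{-\frac12}+\tau^{\frac12}M^{\frac d2}.$$
Then, over all times,
$$\||\nabla|^{1/2}(f\bar h)\|_{L^2_{t,x}}\lesssim M^{\frac{d-1}2}\|\varphi\|_2\|\psi\|_2,\tag{6}$$
$$\|\Pi_N(f\bar h)\|_{L^2_{t,x}}+\|\Pi_N(f\bar h)(\sigma_k)\|_{\ell^2}\lesssim\beta(M,N)\|\varphi\|_2\|\psi\|_2 .\tag{7}$$

*Proof.* Up to a constant and the factor $e^{-it|\zeta|^2}$, the spatial Fourier transform of $f\bar h$ is
$$B(t,\zeta)=\int e^{-2it\zeta\cdot\eta}\hat\varphi(\eta+\zeta)\overline{\hat\psi(\eta)}\,d\eta .$$
The integrand is supported in a ball of radius $2M$. Plancherel in the direction of $\zeta$ and Cauchy–Schwarz in the other directions give
$$\int|B|^2dt\lesssim M^{d-1}|\zeta|^{-1}\int|\hat\varphi(\eta+\zeta)\hat\psi(\eta)|^2d\eta .$$
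The time spectrum of $B(\cdot,\zeta)$ lies in an interval of length $8M|\zeta|$. Hence
$$\tau\sum_k|B(\sigma_k,\zeta)|^2\le\int|B|^2dt+\tau\int\big|\partial_t|B|^2\big|\,dt\lesssim(1+\tau M|\zeta|)\int|B|^2dt .$$
Integrate in $\zeta$. ∎

**Lemma 7.** Let $f_j=S(t)\varphi_j$ with $\|\varphi_j\|_2=1$ for $0\le j\le3$. For $j=1,2,3$, suppose $\hat\varphi_j$ is supported in the frequency region of $P_{N_j}$. Let $N\ge M_1\ge M_2$ be the decreasing rearrangement of $N_1,N_2,N_3$. Then $g(t)=\int f_1\bar f_2f_3\bar f_0\,dx$ satisfies
$$\tau^{-1}|Q_Ig|+\|g'\|_{L^1(\mathbb R)}+N^{-2}\|g''\|_{L^1(\mathbb R)}\lesssim N(M_1M_2)^{\frac{d-1}2},\tag{8}$$
$$|Q_Ig|\lesssim\beta(M_1,N)\,\beta(M_2,N).\tag{9}$$

*Proof.* In Fourier variables $\xi_0=\xi_1-\xi_2+\xi_3$, and the time dependence is $e^{it\Omega}$ with
$$\Omega=|\xi_0|^2-|\xi_1|^2+|\xi_2|^2-|\xi_3|^2=2(\xi_1-\xi_2)\cdot(\xi_3-\xi_2).\tag{10}$$
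For (8), assume by symmetry that $N_1\ge N_3$. Then the pair $\min(N_1,N_2),N_3$ is a rearrangement of $M_1,M_2$. By (10), $g'$ is a linear combination of the terms
$$\int\partial_l(f_1\bar f_2)\,(\partial_lf_3)\bar f_0\,dx,\qquad\int\partial_l(f_1\partial_l\bar f_2)\,f_3\bar f_0\,dx .$$
Share the outer derivative equally between the two products and apply (6) to each. The inner derivative costs $N$. This bounds $\|g'\|_{L^1}$.

Since $|\Omega|\lesssim N^2$, Bernstein's inequality in time bounds $\|g''\|_{L^1}$. Dispersion and density give $g(t)\to0$ as $|t|\to\infty$. Thus $\operatorname{TV}(\mathbf 1_Ig)\le3\|g'\|_{L^1}$, and (8) follows.

If $M_2>N/64$, then (8) gives $|Q_Ig|\lesssim\tau N^d$, which implies (9). Suppose $M_2\le N/64$. If $N_2\le N/8$, choose $j\in\{1,3\}$ with $N_j=N$. If $N_2\ge N/4$, choose $j\in\{1,3\}$ with $N_j=M_2$. In both cases $|\xi_j-\xi_2|\ge N/16$ and $\max(N_j,N_2)\ge N/4$. Relabel so that $j=1$. Then
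$$|g(t)|\le\|\Pi_N(f_1\bar f_2)\|_2\,\|\Pi_N(f_3\bar f_0)\|_2 .$$
Estimate the sum and the integral in $Q_Ig$ separately by (7). This gives $\beta(\min(N_1,N_2),N)\,\beta(N_3,N)$, which is comparable to the right side of (9). ∎

## 5. Proof of Theorem 1(a)

We may assume $s\le3$. By (3) and Gronwall's inequality,
$$\|u\|_{L^\infty H^s}+\|F(u)\|_{L^1H^s}\lesssim1 .$$
Let $L$ and $K$ be the largest dyadic numbers not exceeding $\tau^{-1/2}$ and $\tau^{-\gamma/s}$, respectively. Then
$$L\le K,\qquad K^{-s}\lesssim\varepsilon,\qquad\tau K^{(d-2s)_+}\le1 .\tag{11}$$
Put $v=P_{\le K}u$ and $y=P_{\le L}u$. Since $u\in L^2L^\infty$,
$$\|P_{\le K}F(u)-F(v)\|_{L^1L^2}\lesssim K^{-s},\qquad\|P_{\le L}F(u)-F(y)\|_{L^1L^2}\lesssim L^{-s}.\tag{12}$$

Duhamel's formula writes $u$ as a superposition of truncated free waves:
$$u(t)=\int\mathbf 1_{t\ge t'}\,S(t)\varphi(t')\,d\nu(t'),\qquad\int\|\varphi\|_{H^s}\,d\nu\lesssim1 .\tag{13}$$
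Here $\nu=\delta_0+dt'$, $\varphi(0)=u_0$, and $\varphi(t')=-i\mu S(-t')F(u(t'))$ for $t'>0$. Set
$$c_N=\int\|P_N\varphi\|_2\,d\nu,\qquad a_N=\sum_{M\le N}M^{\frac{d-1}2}c_M,\qquad b_N=\sum_{M\le N}M^{\frac d2}c_M .$$
By Minkowski's inequality, $\sum_NN^{2s}c_N^2\lesssim1$.

### Step 1. Two sums

We claim that
$$\sum_{L\le N\le K}N^{-s-1}a_N^2\lesssim\varepsilon,\qquad\tau\sum_{L\le N\le K}N^{-s}b_N^2\lesssim\varepsilon .\tag{14}$$

For the first sum there are three cases.

- If $s>\frac{d-1}2$, then $a_N\lesssim1$ and the sum is $O(\tau^{(s+1)/2})$.
- If $s<\frac{d-1}2$, then $s<d/3$, and the sum is $\lesssim L^{d-2-3s}\lesssim\tau K^{d-3s}\le K^{-s}$.
- If $s=\frac{d-1}2$, Cauchy–Schwarz gives $a_N^2\lesssim\log(1/\tau)$, so the sum is $\lesssim\tau^{(s+1)/2}\log(1/\tau)$. This equals $\varepsilon$ for $d=3$. For $d=2$ it is $O(\tau^{1/2})=O(\varepsilon)$.

If $s<d/3$, the second sum is $\lesssim\tau K^{d-3s}\le K^{-s}$. If $s\ge d/3$, then $b_N^2\lesssim N^{d/3}$. For $s>d/3$ this gives the bound $\tau L^{d/3-s}\lesssim\tau^{(s+1)/2}$. For $s=d/3$ it gives $\tau\log(1/\tau)$, which is $O(\varepsilon)$ because either $(d,s)=(3,1)$ or $\gamma<1$.

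### Step 2. The quadrature error

Let $\mathcal Q_I=Q_I[S(-t)F(v(t))]\in L^2$. We show that for every bounded interval $I\subset[0,T]$,
$$\|\mathcal Q_I\|_2\lesssim\varepsilon+\tau .\tag{15}$$
Fix $\varphi_0$ with $\|\varphi_0\|_2=1$. Put $f_0=S(t)\varphi_0$, $g_v=\langle F(v),f_0\rangle$ and $g_y=\langle F(y),f_0\rangle$. Decompose the three factors dyadically and insert (13). The three time cutoffs only replace $I$ by a subinterval, so Lemma 7 applies.

The difference $g_v-g_y$ consists of the terms with $L<N\le K$. By (9) and (14),
$$|Q_I(g_v-g_y)|\lesssim\sum_{L<N\le K}c_N\big(N^{-1}a_N^2+\tau b_N^2\big)\lesssim\varepsilon .\tag{16}$$

Now consider $g_y$. If $M_1\le N/16$, only the part of $\varphi_0$ with $N/4\le|\xi|\le3N$ contributes. Let $e_N$ be the norm of this part, so that $\sum e_N^2\lesssim1$. For $k\in\{1,3\}$,
$$\Sigma_k:=\sum_{L\ge N\ge M_1\ge M_2}N^k(M_1M_2)^{\frac{d-1}2}c_Nc_{M_1}c_{M_2}\big(e_N+\mathbf 1_{M_1>N/16}\big)\lesssim L^{(k-s)_+}a_L^2 .\tag{17}$$
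For the terms with $e_N$, this is Cauchy–Schwarz in $N$. For the other terms there are $O(1)$ values of $N$ for each $M_1$.

By (8), $|Q_Ig_y|\lesssim\tau\Sigma_1$. If $s\le1$, this is $\lesssim L^{-s-1}a_L^2\lesssim\varepsilon$ by (14). If $s>1$, it is $O(\tau)$. This proves (15).

### Step 3. The midpoint rule

Let $\theta=\frac12$ and $1<s\le3$. Then
$$\varepsilon=\tau^{(s+1)/2}\sim\tau L^{1-s}\sim\tau^2L^{3-s}.$$
We show that
$$\|\mathcal Q_{[0,t_n]}\|_2\lesssim\varepsilon .\tag{18}$$
By (16) it suffices to treat $g_y$. We have $Q_{[0,t_n]}g=\int_0^{t_n}k_\tau g'\,dt$, where $k_\tau$ is a sawtooth function with $|k_\tau|\le\tau/2$ and mean zero on each step. So if $g'=g_1+g_2$, then
$$|Q_{[0,t_n]}g|\le\tau^2\operatorname{TV}(g_1)+\tau\|g_2\|_{L^1}.\tag{19}$$

Let $\mathcal D=\partial_t-i\Delta$, so that $\frac d{dt}\langle H,f_0\rangle=\langle\mathcal DH,f_0\rangle$. We have $\|y\|_\infty^2\lesssim L$, and $\|y\|_\infty\lesssim1$ if $s\ge2$. Also $\|y\|_{H^2}+\|\partial_ty\|_2\lesssim L^{(2-s)_+}$, since $H^1\subset L^6$. With (3) and $\|y\|_{L^2L^\infty}\lesssim1$, this gives
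$$\|\mathcal DF(y)\|_{L^\infty L^2}+\|\mathcal D(|y|^4y)\|_{L^1L^2}\lesssim L^{3-s}.\tag{20}$$

By (12), $\mathcal Dy=-i\mu F(y)+E$ with $\|E\|_{L^1L^2}\lesssim L^{-s}$. Therefore
$$g_y'=g^\Omega-i\mu\langle|y|^4y,f_0\rangle+\langle2|y|^2E+y^2\bar E,f_0\rangle,$$
where $g^\Omega$ is the quadrilinear form $g_y$ with the multiplier $i\Omega$ inserted.

By (13), $g^\Omega$ is a superposition of functions $\mathbf 1_{t\ge t'}g'(t)$ with $g$ as in Lemma 7. Each has total variation at most $2\|g''\|_{L^1}$. Hence $\operatorname{TV}(g^\Omega)\lesssim\Sigma_3\lesssim L^{3-s}$. The second term has total variation $O(L^{3-s})$ by (20). The third has $L^1$ norm $O(L^{1-s})$. Now (19) gives (18).

### Step 4. A reference sequence

We return to general $\theta$ and $s$. For $f$ with frequencies $|\xi|\le6K$,
$$\|S(\sigma_n)f\|_{\ell^2L^\infty}\lesssim\|f\|_{H^s}\qquad(0\le n\le n_*).\tag{21}$$
The proof follows that of the endpoint estimate in [17]. The kernel of $P_N^2S(t)$ is $O(\min\{N^d,|t|^{-d/2}\})$. By $TT^*$ and Schur's test, the squared norm of $S(\sigma_n)P_N:L^2\to\ell^2L^\infty$ is
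$$\lesssim\tau N^d+\int_0^T\min\{N^d,t^{-d/2}\}\,dt .$$
The integral is $O(N)$ uniformly in $T$ for $d=3$, and $O_T(\log2N)$ for $d\le2$. Summing over $N$, using $s>s_*$ and (11), proves (21).

Define
$$V_n=S(\sigma_n)\Big(v(0)-i\mu\tau\sum_{0\le k<n}S(-\sigma_k)F(v(\sigma_k))\Big).$$
By (13) and (21), $\|v(\sigma_n)\|_{\ell^2L^\infty}\lesssim1$ on $n<n_*$. Then (3) gives $\|F(v(\sigma_n))\|_{\ell^1H^s}\lesssim1$, and (21) gives $\|V\|_{\ell^2L^\infty}\lesssim1$. Thus $|V|^2$ is $O(1)$-controlled. The sequence $V$ satisfies the recursion of Proposition 5 with
$$R_n=-i\mu F(v(\sigma_n))-G(V_n),\qquad\|z_0-V_0\|_2\lesssim K^{-s}.$$

For $t=t_n$ or $t=\sigma_n$, there is an interval $I$ with endpoints $0$ and $t$ that contains exactly the nodes $\sigma_0,\dots,\sigma_{n-1}$. By Duhamel's formula and (12),
$$\|S(-\sigma_n)V_n-S(-t)v(t)\|_2\lesssim\varepsilon+\|\mathcal Q_I\|_2 .$$
Since $\tau\lesssim\varepsilon$ for $s\le1$, (15) and (18) give
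$$\|V_n-S(\theta\tau)v(t_n)\|_2\lesssim\varepsilon+\tau^r\quad(n\le n_*),\qquad\|V_n-v(\sigma_n)\|_2\lesssim\varepsilon+\tau\quad(n<n_*).\tag{22}$$

### Step 5. The defect

By (4), the bound $|G(z)+i\mu F(z)|\le\tau|z|^5$, and the $\ell^2L^\infty$ bounds,
$$\|R\|_{\ell^1L^2}\lesssim\|V_n-v(\sigma_n)\|_{\ell^\infty L^2}+\tau\|v\|_{L^\infty L^6}^3\lesssim\varepsilon+\tau+\tau K^{(d-3s)_+}\lesssim\varepsilon+\tau .$$
This is $O(\varepsilon+\tau^r)$ except in the situation of Step 3, which we now treat. All $O(\cdot)$ terms in the next two displays are in $L^2$, uniformly in $n$. By (22) and (12),
$$V_n=v(\sigma_n)+i\mu\int_{t_n}^{\sigma_n}S(\sigma_n-t)F(v(t))\,dt+O(\varepsilon).$$
We have $\|F(v)-F(y)\|_2\lesssim\|v-y\|_{H^1}\lesssim L^{1-s}$. Together with (20), this shows that the integral equals $\frac\tau2F(v(\sigma_n))+O(\varepsilon)$.

Moreover $H^{6/5}\subset L^{10}$ and $K\le\tau^{-1}$, so $\tau^2\|v\|_{10}^5\lesssim\tau^2+\tau^{5s-4}\lesssim\varepsilon$. Hence
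$$V_n=\Phi_{-\tau/2}\,v(\sigma_n)+O(\varepsilon).$$
For complex $z$,
$$G(\Phi_{-\tau/2}z)=\tau^{-1}(\Phi_{\tau/2}z-\Phi_{-\tau/2}z)=-i\mu F(z)+O(\tau^2|z|^7).$$
Using the $\ell^2L^\infty$ bounds again, we get $\|R\|_{\ell^1L^2}\lesssim\varepsilon+\tau^2\|v\|_{L^\infty L^{10}}^5\lesssim\varepsilon$.

In all cases $\rho\lesssim\varepsilon+\tau^r=o(\tau^{s_*/2})$. Proposition 5 gives $\|z_n-V_n\|_2\lesssim\varepsilon+\tau^r$. Combining this with (22) and $\|u-v\|_2\lesssim K^{-s}$ proves the error bound. The length $T$ entered only through (21) and Proposition 5, and in neither for $d=3$. ∎

## 6. Proof of Theorem 1(b)

The two entries in $\gamma$ come from two different examples. Fix a nonzero, even, nonnegative Schwartz function $\chi$ such that $\hat\chi$ is nonnegative and supported in the unit ball. Let $\delta'>0$ be a small multiple of $\delta$.

### Concentration

Let $s<d/2$ and $N=\tau^{-1/(d-2s)}$. Put
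$$\psi=\delta'N^{d/2-s}\chi(N\cdot),\qquad u_0=S(-\theta\tau)\psi .$$
Then $\|u_0\|_{H^s}\le\delta$ and $\tau|\psi|^2=\delta'^2\chi(N\cdot)^2$. Consequently
$$\|u_1-S(\tau)u_0\|_2=\|\Phi_\tau\psi-\psi\|_2=c\,N^{-s},$$
with $c>0$ independent of $\tau$.

Since $s>s_*$, the Strichartz and Bernstein inequalities give $\|S(t)f\|_{L^aL^\infty}\lesssim\|f\|_{H^s}$ for some $a>2$. The usual contraction argument with (3) bounds $u$ in $L^aL^\infty$ on a time interval depending only on $\delta$. Therefore
$$\|u(\tau)-S(\tau)u_0\|_2\le\|u\|^2_{L^2([0,\tau];L^\infty)}\|u_0\|_2\lesssim\tau^{1-2/a}N^{-s}.$$
So the error after one step is $\gtrsim N^{-s}=\tau^{s/(d-2s)}$.

### Aliasing

Let $N=\sqrt{\pi/\tau}$. Put $J=\lfloor\frac12\log_2N\rfloor$ if $(d,s)=(3,1)$, and $J=1$ otherwise. Write $x=(x_1,x')$ and $\chi_j(x)=\chi(x_1,2^jx')$. Define
$$\psi=J^{-1/2}\sum_{j=0}^{J-1}\chi_j,\qquad h=N^{-s}e^{iNx_1}\frac{\chi_{J-1}}{\|\chi_{J-1}\|_2},\qquad u_0=\delta'(\psi+h).$$
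For $d=3$, an $L^\infty\times L^1$ estimate gives $|\langle\chi_j,\chi_k\rangle_{H^1}|\lesssim2^{-|j-k|}$. Thus $\|u_0\|_{H^s}\le\delta$ in all cases.

The space $\mathcal B=H^s\cap\mathcal FL^1$ is a Banach algebra on which $S(t)$ is isometric, and $\|u_0\|_{\mathcal B}\lesssim J^{1/2}$. For times up to $t_n\lesssim1/N$, the exact and numerical solutions therefore stay within $O(t_nJ^{3/2})$ of the free solution in $\mathcal B$. Inserting this in the two Duhamel formulas gives
$$S(-t_n)(u_n-u(t_n))=-i\mu\,Q_I\big[S(-t)F(S(t)u_0)\big]+O_{\mathcal B}(t_n^2J^{5/2}),\tag{23}$$
where $I$ has endpoints $0,t_n$ and contains exactly $\sigma_0,\dots,\sigma_{n-1}$.

Pair (23) with $\varphi_0=\bar h/\|h\|_2$, whose frequencies have first component $-N+O(1)$. The remainder contributes $O(N^{-s-2}J^{5/2})$. In the main term, the only contribution has $\xi_1,\xi_3$ from $\psi$ and $\xi_2$ from $h$. Transverse frequencies are $O(\sqrt N)$, so (10) gives $|\Omega-2N^2|\le C_0N$.

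Choose $n=\lfloor1/(C_0N\tau)\rfloor$. Since $2N^2\tau=2\pi$, for small $\tau$ we have
$$\operatorname{Re}\big(e^{-2\pi i\theta}Q_I[e^{it\Omega}]\big)\ge t_n\cos1-2/|\Omega|\ge t_n/4 .$$
The Fourier transforms of $\psi$, $h$ and $\varphi_0$ are nonnegative. Hence the main term has modulus at least
$$\delta'^3\,\frac{t_n}4\int\psi^2\frac{|h|^2}{\|h\|_2}\,dx\gtrsim JN^{-s-1}.$$
Here we used that $\psi\gtrsim J^{1/2}$ on $\{|x_1|+2^{J-1}|x'|\le c\}$, a set that carries a fixed fraction of $\|h\|_2^2$. The main term dominates the remainder, so the error is $\gtrsim J\tau^{(s+1)/2}$.

The larger of the two lower bounds is $\gtrsim\varepsilon$. ∎

## 7. Proof of Theorem 2

Let $\mathcal S=L^\infty L^2\cap L^q_{t,x}$ and $\mathcal N=L^1L^2+L^{q'}_{t,x}$. Strichartz's estimate says that the Duhamel integral maps $\mathcal N$ to $\mathcal S$. Hölder's inequality gives
$$\||f|^pg\|_{\mathcal N}\le\big(\kappa T+\|f\|_{L^{p_*m}_{t,x}}^{p_*}\big)\|g\|_{\mathcal S},\tag{24}$$
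where $\kappa T=0$ if $\kappa=0$. We identify sequences with functions that are constant on each $[t_n,t_{n+1})$.

### Step 1. A measure of the high frequencies

Let $\delta_yf=f(\cdot+y)-f$. Apply Strichartz's estimate and (24) on finitely many time intervals on which the factor in (24) is small. This gives
$$\|\delta_yu\|_{\mathcal S}+\|\delta_yF(u)\|_{\mathcal N}\lesssim\omega(|y|).\tag{25}$$
Put
$$\mathcal M=1-(1-\tau\Delta)^{-1},\qquad\eta=\tau+\|\mathcal Mu_0\|_2+\|\mathcal MF(u)\|_{\mathcal N}.$$
Then $\|\mathcal Mu\|_{\mathcal S}\lesssim\eta$. We claim that
$$\eta\lesssim\tau+\omega(\sqrt\tau),\qquad\eta=o(\tau^{s_*/2}).\tag{26}$$
The operator $(1-\tau\Delta)^{-1}$ is convolution with an exponentially decaying probability density at scale $\sqrt\tau$. So the first bound follows from (25) and $\omega(|y|)\le(1+|y|/\sqrt\tau)\,\omega(\sqrt\tau)$. If $s_*<1$, it implies the second, because $\omega(h)=o(h^{s_*})$.

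If $s_*=1$, then $\kappa=0$ and (25) holds with $L^{q'}_{t,x}$ in place of $\mathcal N$. Thus $\nabla F(u)\in L^{q'}_{t,x}$. Write
$$\tau^{-1/2}\mathcal M=-\sqrt\tau\,\nabla(1-\tau\Delta)^{-1}\cdot\nabla .$$
The operator $\sqrt\tau\,\nabla(1-\tau\Delta)^{-1}$ is convolution with a dilated $L^1$ kernel of mean zero. It therefore tends strongly to zero on $L^2$ and $L^{q'}$. This proves (26).

### Step 2. The reference sequence

Let $P$ be a smooth frequency cutoff at scale $\tau^{-1/2}$, equal to one near the origin. For $0\le\sigma\le\tau$ put $P^\sigma=S(-\sigma)P$. The operators
$$P^\sigma,\qquad\tau\Delta P\mathcal M^{-1},\qquad(1-P^\sigma)\mathcal M^{-1}$$
are convolutions with measures of uniformly bounded mass. Indeed, their symbols are smooth in $\zeta=\sqrt\tau\xi$, uniformly in $\sigma$. The first two have compact support, and the third equals $1+|\zeta|^{-2}$ for large $\zeta$.

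Let $v=Pu$. These bounds and Bernstein's inequality give
$$\|u-v\|_{\mathcal S}+\tau\|\Delta v\|_{\mathcal S}\lesssim\eta,\qquad\tau\|v\|_{L^\infty_{t,x}}^{p_*}\lesssim1 .$$
For $b\in\{2,q\}$, the Gagliardo–Nirenberg inequality gives
$$\||v|^{p_*+1}\|_b\lesssim\|v\|_{dp_*/2}^{p_*}\|\Delta v\|_b .$$
Since $H^{s_*}\subset L^{dp_*/2}$, this and (24) yield
$$\tau\||v|^{p+1}\|_{\mathcal S}+\|F(u)-F(v)\|_{\mathcal N}\lesssim\eta .\tag{27}$$

For a function $H$ define
$$\Theta_n[H]=\int_0^\tau\big(|PH|+|P^\sigma H|\big)(t_n+\sigma)\,d\sigma .$$
Then $\|\Theta[H]\|_{\mathcal S}\lesssim\min\{\tau\|H\|_{\mathcal S},\|H\|_{\mathcal N}\}$. The first bound is Jensen's inequality. The second is invariant under parabolic scaling. For $\tau=1$ it follows from Bernstein's inequality, Hölder's inequality and the nesting of sequence spaces. By (27), therefore,
$$\|\Theta[F(u)]\|_{\mathcal S}\lesssim\eta .\tag{28}$$

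Put $V_n=v(t_n)$. Since $\partial_tv=i\Delta v-i\mu PF(u)$, we get $\|v-V\|_{\mathcal S}\lesssim\eta$. Interpolation with $\tau|v-V|^{p_*}\lesssim1$, as in (5), gives
$$\|v-V\|_{L^{p_*m}_{t,x}}^{p_*m}\lesssim(\eta\tau^{-s_*/2})^q\lesssim1 .$$
Hence $\|V\|_{\ell^{p_*m}}\lesssim1$, and $|V|^p\le\kappa+|V|^{p_*}$ is $O(1)$-controlled. Also $\tau|V|^{p+1}\lesssim\tau|v|^{p+1}+|v-V|$, so
$$\tau\||V|^{p+1}\|_{\mathcal S}\lesssim\eta .\tag{29}$$

### Step 3. The defect

By Duhamel's formula, $V$ satisfies the recursion of Proposition 5 with
$$R_n=-\frac{i\mu}\tau\int_0^\tau P^\sigma F(u(t_n+\sigma))\,d\sigma-G(V_n).$$
Replace $P^\sigma F(u)$ by $F(u)$, then $F(u)$ by $F(V)$, and then $G(V)$ by $-i\mu F(V)$. By (24) and (29),
$$\|R\|_{\mathcal N}\lesssim\|\mathcal MF(u)\|_{\mathcal N}+\|F(u)-F(V)\|_{\mathcal N}+\tau\||V|^{2p+1}\|_{\mathcal N}\lesssim\eta .$$
Moreover, $\tau\|R\|_{\ell^q}\lesssim\eta$ by (28) and (29).

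Write $R=R^1+R^2$ with $\|R^1\|_{\ell^1L^2}+\|R^2\|_{\ell^{q'}}\lesssim\eta$. We may assume $|R^2|\le|R|$, by assigning all of $R$ at each point to the larger summand. Then
$$\tau\|R^2\|_{\ell^2}^2\le\|R^2\|_{\ell^{q'}}\cdot\tau\|R^2\|_{\ell^q}\lesssim\eta^2 .$$
Thus $\|R\|_{Y+\ell^1L^2}\lesssim\eta$.

Finally, $\|(S(\theta\tau)-P)u(t_n)\|_2\lesssim\|\mathcal Mu(t_n)\|_2\lesssim\eta$ for all $n$. For $n=0$ this bounds $\|z_0-V_0\|_2$. By (26), Proposition 5 applies for small $\tau$ and gives
$$\|u_n-u(t_n)\|_2\le\|z_n-V_n\|_2+\|(P-S(\theta\tau))u(t_n)\|_2\lesssim\eta\lesssim\omega(\sqrt\tau)+\tau .\qquad∎$$

## References

1. J. Bourgain, Refinements of Strichartz' inequality and applications to 2D-NLS with critical nonlinearity, *Int. Math. Res. Not.* (1998).
2. R. Carles, C. Su, Scattering and uniform in time error estimates for splitting method in NLS, arXiv:2110.14258.
3. H. J. Choi, S. Kim, Y. Koh, Time splitting method for nonlinear Schrödinger equation with rough initial data in $L^2$, arXiv:2305.07410.
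4. W. Choi, Y. Koh, On the splitting method for the nonlinear Schrödinger equation with initial data in $H^1$, arXiv:1610.06028.
5. J. Colliander, M. Keel, G. Staffilani, H. Takaoka, T. Tao, *Ann. of Math.* 167 (2008); E. Ryckman, M. Visan, *Amer. J. Math.* 129 (2007); M. Visan, *Duke Math. J.* 138 (2007).
6. T. Tao, *Nonlinear Dispersive Equations*, CBMS 106, AMS, 2006.
7. B. Dodson, *J. Amer. Math. Soc.* 25 (2012); *Duke Math. J.* 165 (2016); *Amer. J. Math.* 138 (2016).
8. J. Eilinghoff, R. Schnaubelt, K. Schratz, Fractional error estimates of splitting schemes for the nonlinear Schrödinger equation, *J. Math. Anal. Appl.* 442 (2016).
9. J. Ginibre, G. Velo, *J. Math. Pures Appl.* 64 (1985); K. Nakanishi, *J. Funct. Anal.* 169 (1999).
10. L. I. Ignat, A splitting method for the nonlinear Schrödinger equation, *J. Differential Equations* 250 (2011).
11. B. Li, Y. Wu, A fully discrete low-regularity integrator for the 1D periodic cubic nonlinear Schrödinger equation, arXiv:2101.03728.
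12. C. Lubich, On splitting methods for Schrödinger–Poisson and cubic nonlinear Schrödinger equations, *Math. Comp.* 77 (2008).
13. S. Luo, B. Wang, Y. Wang, An explicit third-order low-regularity integrator for the cubic nonlinear Schrödinger equation, arXiv:2610.34918.
14. A. Ostermann, F. Rousset, K. Schratz, Error estimates of a Fourier integrator for the cubic Schrödinger equation at low regularity, arXiv:1902.06779.
15. T. Ozawa, Y. Tsutsumi, Space-time estimates for null gauge forms and nonlinear Schrödinger equations, *Differential Integral Equations* 11 (1998).
16. M. Ruff, Improved error estimates for low-regularity integrators using space-time bounds, arXiv:2503.22621.
17. M. Ruff, R. Schnaubelt, Error analysis of the Lie splitting for semilinear wave equations with finite-energy solutions, arXiv preprint, November 2023.
18. E. M. Stein, S. Wainger, Discrete analogues in harmonic analysis II: fractional integration, *J. Anal. Math.* 80 (2000).
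19. Resonance-preserving frequency-splitting method for the nonlinear Schrödinger equation below $H^1$, arXiv:2612.08771.
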